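\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Le}{\Lambda_{\rm even}}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}

\title[Interpolation inequalities and the center of mass]{Interpolation inequalities on the sphere:\\ optimal constants under a center of mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the center of mass of $|u|^p$ is at the origin, the constant $d$ in the interpolation inequalities on $\S^d$ can be increased. We show that the optimal constant is monotone in $p$. Combined with endpoint inequalities, this gives the lower bound $2^{2/d}\,d$ for all exponents. It is the best bound independent of $p$, and the exact value on the circle. In large dimensions we determine the optimal gain up to a factor $1+o(1)$, uniformly between the logarithmic Sobolev and the Sobolev inequalities. In the logarithmic case the optimal constant is $d+2\sqrt{d\log2}+O(\log d)$.
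\end{abstract}

\maketitle

\section{Introduction}

Let $d\mu$ be the rotation invariant probability measure on $\S^d\subset\R^{d+1}$ and $\|\cdot\|_q$ the norm of $\mathrm L^q(d\mu)$. We are interested in the constant $\Lambda$ in
\be{GNS}
\|\nabla u\|_2^2\ge\frac\Lambda{p-2}\left(\|u\|_p^2-\|u\|_2^2\right).
\ee
The exponent is finite and $1\le p\le2^*$, with $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. For $p=2$, \eqref{GNS} stands for its limit, the logarithmic Sobolev inequality
\[
\|\nabla u\|_2^2\ge\frac\Lambda2\int u^2\log\frac{u^2}{\|u\|_2^2}\,d\mu\,.
\]
If $|u|$ is not constant, we denote by $\mathcal Q_p[u]$ the value of $\Lambda$ for which \eqref{GNS} is an equality. On the whole of $\mathrm H^1(\S^d)$ the best constant is $\Lambda=d$: see \cite{BVV,Be}, \cite{MW} for $p=2$, and \cite{BE} for the heat flow method.

J.~Dolbeault, M.J.~Esteban and M.~Loss proved in \cite{DEL} that, for $2<p<2^*$, some $\Lambda>d$ is admissible for all functions such that
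\be{CM}
\int x\,|u|^p\,d\mu=0\in\R^{d+1}.
\ee
Our purpose is to find how large the gain $\Lambda-d$ is. We give an explicit bound for all $p$ and $d$, and an asymptotically exact formula as $d\to\infty$ which is uniform in $p\in[2,2^*)$. The exact value for a fixed $d\ge2$ and a fixed $p\in(2,2^*)$ is not determined here.

\section{The center of mass condition and improved inequalities}

Let $\Lambda(p,d)$ be the infimum of $\mathcal Q_p$ under condition \eqref{CM}, and $\Le(p,d)$ the infimum over the functions such that $u(-x)=u(x)$. The second number is the optimal constant on the real projective space, and $d\le\Lambda(p,d)\le\Le(p,d)$. The following facts are available.

\smallskip\noindent$\bullet$ For $2<p<2^\#:=(2d^2+1)/(d-1)^2$, \cite{DEL} bounds $\Lambda(p,d)$ from below in terms of an auxiliary constant whose value is unknown. For $p=2$ an explicit bound, smaller than $d+2/d$, is given there, and $\Le$ is estimated explicitly for all $p<2^*$. When $p\ge2$, all these bounds are smaller than $d+4$. Linear orthogonality conditions on $u$, which differ from \eqref{CM}, are studied in \cite{BDS}.

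\smallskip\noindent$\bullet$ For $d\ge3$, J.~Wei, Z.~Yan and Z.~Ye \cite[Theorem~1.1]{WYY} have obtained the sharp form of Aubin's improved Sobolev inequality, after the even and the axially symmetric cases in \cite{WYY0}. In our notation it reads
\be{WYY}
\Lambda(2^*,d)=2^{2/d}\,d\,.
\ee

\smallskip\noindent$\bullet$ For $d=2$, C.~Gui and A.~Moradifam \cite{GM} proved the Chang--Yang conjecture:
\be{GM}
\log\int e^v\,d\mu-\int v\,d\mu\le\frac18\,\|\nabla v\|_2^2\quad\mbox{if}\quad\int x\,e^v\,d\mu=0\,,
\ee
where the constant $1/8$ is optimal.

\smallskip Our first result carries these endpoint constants over to all exponents.

\begin{thm}\label{T1}
Let $d\ge1$. The function $p\mapsto\Lambda(p,d)$ is nonincreasing on $[1,2^*)$, and
\[
\Lambda(p,d)\ge2^{2/d}\,d=\lim_{q\to2^*}\Lambda(q,d)\,.
\]
If $d=1$, then $\Lambda(p,1)=4$ for every $p\ge1$. If $d\ge2$, the infimum $\Lambda(p,d)$ is attained for every $p\in(2,2^*)$ and is strictly decreasing on this interval.
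\end{thm}

The gain $2^{2/d}\,d-d$ is larger than $2\log2$, but it is bounded. The true gain is in general much larger. For $d\ge3$ and $2\le p<2^*$, let
\[
\tau:=d^2\Big(\frac1p-\frac1{2^*}\Big)\in(0,d]
\]
and let $\ell$ be the unique positive solution of
\be{ell}
\ell-\tau\,\log\Big(1+\frac\ell\tau\Big)=2\log2\,.
\ee
We shall see that $\ell$ is of order $\sqrt{1+\tau}$. Our main result is the following.

\begin{thm}\label{T2}
There is an absolute constant $C$ such that, for all $d\ge3$ and $p\in[2,2^*)$,
\[
d+\ell-C\,\frac{\ell^2\log d}d\le\Lambda(p,d)\le\Le(p,d)\le d+\ell+C\,\frac{\ell^2}d\,.
\]
In particular $\Lambda(p,d)-d=\ell\,\big(1+O(d^{-1/2}\log d)\big)$, uniformly in $p$.
\end{thm}

\begin{cor}\label{C}
For $d\ge3$ and $p\in[2,2^*)$, the ratio of $\Lambda(p,d)-d$ to $1+d\,\sqrt{2^*-p}$ lies between two positive absolute constants. Both logarithmic Sobolev constants $\Lambda(2,d)$ and $\Le(2,d)$ are of the form
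\[
d+2\sqrt{d\,\log2}+O(\log d)\,.
\]
\end{cor}

Theorem~\ref{T1} is proved in Section~\ref{S3}. The proof of Theorem~\ref{T2} uses neither \eqref{WYY} nor \eqref{GM}. The upper bound comes from a function with two antipodal bumps (Section~\ref{S4}). For the lower bound, we attach to an optimal function a centered, slowly varying vector field (Section~\ref{S5}). We then cut the function into pieces according to a noisy observation of this field and apply Sobolev's inequality to each piece (Section~\ref{S6}). The gain is the information carried by the observation, which accounts for the $\log2$ in \eqref{ell}.

\section{Monotonicity with respect to the exponent}\label{S3}

Let $\mathcal C$ be the set of smooth, positive, nonconstant functions $\rho$ such that $\int x\,\rho\,d\mu=0$. For $t\in[0,2]$ and $\bar\rho=\int\rho\,d\mu$, define
\[
\mathcal I_t[\rho]:=\int\rho^{t-2}\,|\nabla\rho|^2\,d\mu\,,\quad
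\mathcal E_t[\rho]:=\int\!\!\int_{\bar\rho}^{\rho(x)}\big(\rho(x)-z\big)\,z^{t-2}\,dz\,d\mu\,,\quad
\lambda(t):=\inf_{\mathcal C}\frac{\mathcal I_t}{2\,\mathcal E_t}\,.
\]
Computing the inner integral gives $\mathcal Q_p[\rho^{1/p}]=\mathcal I_t[\rho]/(2\,\mathcal E_t[\rho])$ for $t=2/p$. It follows that
\[
\Lambda(p,d)=\lambda(2/p)\,.
\]
Indeed, if $u$ satisfies \eqref{CM}, take smooth positive $u_n\to|u|$ in $\mathrm H^1$. The matrix $\int x\otimes x\,|u|^p\,d\mu$ is invertible, so there are vectors $c_n\to0$ with $\rho_n=(1-c_n\cdot x)\,u_n^p\in\mathcal C$ for large $n$, and $\rho_n^{1/p}\to|u|$ in $\mathrm H^1$.

\begin{prop}\label{Mono}
The function $\lambda$ is nondecreasing and right-continuous on $[0,2]$.
\end{prop}

Monotonicity of Beckner-type inequalities in the range $1\le p\le2$ is the subject of \cite{LLWW}. We need $p>2$ and a constraint, and rely on the invariance of $\mathcal C$ under the addition of positive constants.

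\begin{proof}
Let $0\le t<t'<2$. By scaling, there is $c>0$ such that
\[
z^{t'-2}=c\int_0^\infty(z+h)^{t-2}\,h^{t'-t-1}\,dh\quad\forall\,z>0\,.
\]
By Tonelli's theorem, for any $\rho\in\mathcal C$,
\be{shift}
\mathcal I_{t'}[\rho]-2\lambda(t)\,\mathcal E_{t'}[\rho]=c\int_0^\infty\big(\mathcal I_t[\rho+h]-2\lambda(t)\,\mathcal E_t[\rho+h]\big)\,h^{t'-t-1}\,dh\ge0\,.
\ee
The case $t'=2$ follows by passing to the limit with $\rho$ fixed. As an infimum of continuous functions, $\lambda$ is upper semicontinuous. Being nondecreasing, it is right-continuous.
\end{proof}

On the circle we need an endpoint inequality. The proof below is a weighted version of the classical argument of Lebedev and Milin, see \cite[Chapter~5]{Du}.

\begin{lemma}\label{Circle}
Inequality \eqref{GM} also holds for smooth functions on $\S^1$.
\end{lemma}

\begin{proof}
Let $v_k$ be the Fourier coefficients of $v$. We may assume $v_0=0$. By the constraint, the convex function $c\mapsto\int e^{v+c\cdot x}\,d\mu$ is minimal at $c=0$. Choosing $c$ so as to cancel $v_{\pm1}$, we get
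\[
\int e^v\,d\mu\le\sum_{n\ge0}|f_n|^2\,,\quad\mbox{where}\quad\sum_{n\ge0}f_n\,z^n=\exp\sum_{k\ge2}v_k\,z^k\,.
\]
We have $f_n=\sum\prod_kv_k^{m_k}/m_k!$, with a sum over all $(m_k)_{k\ge2}$ such that $\sum k\,m_k=n$. By the Cauchy--Schwarz inequality, $|f_n|^2\le c_n\,e_n$, where
\[
\sum c_n\,z^n=\exp\sum_{k\ge2}\frac4{k^2}\,z^k\,,\qquad\sum e_n\,z^n=\exp\sum_{k\ge2}\frac{k^2}4\,|v_k|^2\,z^k\,.
\]
The recursion $n\,c_n=\sum_{k=2}^n\frac4k\,c_{n-k}$ gives $(c_0,\dots,c_5)=(1,0,1,\frac49,\frac34,\frac{136}{225})$. Since $\sum_{k=2}^n\frac4k\le n$ for $n\ge6$, we have $c_n\le1$ for all $n$ by induction. Hence $\int e^v\,d\mu\le\sum e_n\le\exp(\frac18\|\nabla v\|_2^2)$.
\end{proof}

The function $\psi=x_1^2-\frac1{d+1}$ solves $-\Delta\psi=2(d+1)\,\psi$. For $\rho=1+\eta\,\psi$ and $\eta\to0$,
\[
\frac{\mathcal I_t[\rho]}{2\,\mathcal E_t[\rho]}=2(d+1)\Big(1-\frac{2-t}6\,\frac{\int\psi^3\,d\mu}{\int\psi^2\,d\mu}\,\eta+O(\eta^2)\Big)\,,
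\]
and $\int\psi^3\,d\mu=\frac{8\,d\,(d-1)}{(d+1)^3(d+3)(d+5)}$. Therefore
\be{gap}
\Le(p,d)\le2(d+1)\,,\quad\mbox{with strict inequality if $d\ge2$ and $p>1$.}
\ee
Optimal functions are then obtained by an argument of O.~Rothaus \cite{Ro}.

\begin{prop}\label{Exist}
Let $d\ge2$, $2<p<2^*$ and $a=\Lambda(p,d)/(p-2)$. Then $\Lambda(p,d)$ is attained by a smooth, nonconstant $u>0$ with $\|u\|_p=1$, and for some $b\in\R^{d+1}$
\be{EL}
-\Delta u+a\,u=(a+b\cdot x)\,u^{p-1}\,.
\ee
\end{prop}

\begin{proof}
A minimizing sequence with $u_n\ge0$ and $\|u_n\|_p=1$ is bounded in $\mathrm H^1$. A subsequence converges, weakly in $\mathrm H^1$ and strongly in $\mathrm L^p$, to some $u$, which is optimal unless $u\equiv1$.

If $u\equiv1$, then $\|\nabla u_n\|_2\to0$. Thus $u_n$ is a multiple of $1+\eta_n\,v_n$ with $\eta_n\to0$, $\int v_n\,d\mu=0$ and $\|\nabla v_n\|_2=1$. Up to a subsequence, $v_n\to v$ in $\mathrm L^p$, with $\|\nabla v\|_2\le1$. Taylor expansions of the constraint and of the quotient give $\int x\,v\,d\mu=0$ and $1/\Lambda(p,d)=\|v\|_2^2$. As $v$ is orthogonal to the spherical harmonics of degree $0$ and $1$, we get $\Lambda(p,d)\ge2(d+1)$, which contradicts \eqref{gap}.

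The functions $u^{p-1}$ and $x_i\,u^{p-1}$ are linearly independent, so the Lagrange multiplier rule applies. Testing the equation with $u$ identifies the multiplier of $\|u\|_p=1$ as $a$. Smoothness and positivity follow from elliptic regularity and the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $\lambda(2/2^*)=2^{2/d}\,d$. This is \eqref{WYY} if $d\ge3$ and \eqref{GM} with $\rho=e^v$ if $d=2$. If $d=1$, Lemma~\ref{Circle}, Proposition~\ref{Mono} and \eqref{gap} show that $\lambda\equiv4$. Proposition~\ref{Mono} now gives the monotonicity, the lower bound and the limit.

Assume that $d\ge2$ and $\lambda(t)=\lambda(t')$ with $2/2^*<t<t'<1$. Apply \eqref{shift} to an optimal $\rho$ for $t'$, given by Proposition~\ref{Exist}. The integrand vanishes for all $h$. Letting $h\to\infty$, we find $\lambda(t)=\|\nabla\rho\|_2^2/\|\rho-\bar\rho\|_2^2\ge2(d+1)$, which contradicts \eqref{gap}.
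\end{proof}

\section{A test function with two bumps}\label{S4}

By \eqref{gap}, it is enough to prove Theorem~\ref{T2} when $d$ exceeds an absolute constant. We assume this from now on, and take $2<p<2^*$ until the end of the proof. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only. Set
\[
\varepsilon:=p-2\,,\quad\sigma:=1-\frac2p\,,\quad s:=\frac{\sigma\,d}2=1-\frac\tau d\,,\quad a_0:=\frac{d\,(d-2)}4\,,\quad\theta_\star:=\frac\ell{\tau+\ell}\,.
\]
Then $0<s<1$, $p\le3$ and $\varepsilon=2ps/d=4s/d+O(d^{-2})$. Equation \eqref{ell} is $\Psi(\ell)=2\log2$ for the convex function $\Psi(l)=\int_0^l\frac{z\,dz}{\tau+z}$. Since $\frac12\,\ell\,\theta_\star\le\Psi(\ell)\le\ell\,\theta_\star$,
\be{size}
2\log2\le\ell\,\theta_\star\le4\log2\,,\qquad1\le\ell\asymp\sqrt{1+\tau}\lesssim\sqrt d\,.
\ee

\begin{prop}\label{Upper}
With $l:=\ell+10\,\ell^2/d$, we have $\Le(p,d)<d+l$.
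\end{prop}

\begin{proof}
Let $A=\sqrt{1+l/\tau}$, $B=\sqrt{l/\tau}$, $f=(A-B\,x_1)^{-d/p}$ and $U=A+B\,x_1$. The conformal dilation which changes $x_1$ into $(B+A\,x_1)/U$ pushes $d\mu$ forward to $f^p\,d\mu$. With $m_-=\int U^{-2s}\,d\mu$ and $m_+=\int U^{2-2s}\,d\mu$, this change of variables gives
\[
\|f\|_p=1\,,\quad\|f\|_2^2=m_-\,,\quad\varepsilon\,\|\nabla f\|_2^2=s\,(d-2s)\int U^{-2s}\,|\nabla U|^2\,d\mu\,.
\]
Integrating $U\,\Delta U=\frac d2\,(|\nabla U|^2+1-U^2)$ against $U^{-2s}$, we obtain
\[
(d+2-4s)\int U^{-2s}\,|\nabla U|^2\,d\mu=d\,(m_+-m_-)\,.
\]
Hence $\varepsilon\,\|\nabla f\|_2^2\le s\,d\,(m_+-m_-)$, and
\[
\mathsf F[f]:=\|f\|_2^2+\frac\varepsilon{d+l}\,\|\nabla f\|_2^2\le\frac d{d+l}\,\big((1-s)\,A^2\,m_-+s\,m_+\big)\,.
\]
Let $\xi=B/A$. The integral $\int(1+\xi\,x_1)^{-2}\,d\mu$ is a power series in $\xi^2$ with positive coefficients, equal to $\frac{d-1}{d-4}$ at $\xi=1$. It is therefore at most $1+\frac{3\,\xi^2}{d-4}$. By Jensen's inequality,
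\[
m_-\le A^{-2s}\Big(1+\frac{3\,s\,\xi^2}{d-4}\Big)\,,\qquad m_+\le A^{2-2s}\Big(1+\frac{(1-s)\,\xi^2}{d+1}\Big)\,.
\]
Moreover $(1-s)\,\xi^2\le l/d$ and
\[
\log\Big(\frac{d+l}d\,A^{2s-2}\Big)=s\int_0^l\frac{z\,dz}{(d+z)\,(\tau+z)}\ge\frac{s\,\Psi(l)}{d+l}\,.
\]
By convexity $\Psi(l)\ge(1+10\,\ell/d)\,2\log2$. For large $d$ we conclude that
\[
\frac ds\,\log\big(2^\sigma\,\mathsf F[f]\big)\le2\log2\,\Big(1-\frac{1+10\,\ell/d}{1+l/d}\Big)+\frac{4\,l}{d-4}<0\,.
\]
The even function $u(x)=\sqrt{f(x)^2+f(-x)^2}$ satisfies $\mathsf F[u]\le2\,\mathsf F[f]<2^{2/p}\le\|u\|_p^2$. This means that $\mathcal Q_p[u]<d+l$.
\end{proof}

\section{Estimates for optimal functions}\label{S5}

We begin with an inequality which involves no constraint. Let $\omega(\theta):=-\theta-\log(1-\theta)$, an increasing function on $[0,1)$.

\begin{lemma}\label{Basic}
Let $f$ be smooth and positive, and let $\beta$ be the center of mass of $\varrho=f^p/\|f\|_p^p$. Define $\theta\in[0,1)$ by $\|f\|_2^2=(1-\theta)^s\,\|f\|_p^2$. Then
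\[
\frac{\|\nabla f\|_2^2}{a_0}+\frac{\|f\|_2^2}s\ge\Big(\frac1s+\frac\tau d\,\omega(\theta)\Big)\,\|f\|_p^2\quad\mbox{and}\quad\theta\ge\Big(1-\frac2d\Big)\,|\beta|^2\,.
\]
\end{lemma}

\begin{proof}
Take $\|f\|_p=1$. We combine Sobolev's inequality $\|f\|_{2^*}^2\le\|\nabla f\|_2^2/a_0+\|f\|_2^2$ with H\"older's inequality $1\le\|f\|_2^{1-s}\,\|f\|_{2^*}^s$. The left-hand side of the first claim is then at least $(1-\theta)^{s-1}+\frac{1-s}s\,(1-\theta)^s$. This function equals $1/s$ at $\theta=0$, and its derivative is $(1-s)\,\theta\,(1-\theta)^{s-2}\ge\frac\tau d\,\omega'(\theta)$.

Next, $(1-\theta)^s=\int\varrho^{1-2s/d}\,d\mu$. The inequalities of Jensen and H\"older give
\[
1-\theta\le\int\varrho^{1-\frac2d}\,d\mu\le\Big(\int|x-\beta|^2\,\varrho\,d\mu\Big)^{1-\frac2d}\Big(\int|x-\beta|^{2-d}\,d\mu\Big)^{\frac2d}.
\]
The last integral is at most $1$, because $\int|x-\beta|^{1-d}\,d\mu=1$ by Newton's theorem. Thus $1-\theta\le(1-|\beta|^2)^{1-2/d}\le1-(1-2/d)\,|\beta|^2$.
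\end{proof}

Write $\Lambda=\Lambda(p,d)$. In proving the lower bound we may assume that $d\le\Lambda\le d+\ell$. Let $u$, $a$, $b$ be as in Proposition~\ref{Exist}, and set
\[
\rho:=u^p\,,\quad V:=u^{-\varepsilon}\,,\quad\varphi:=\log u\,,\quad K_j:=\int V^j\,|\nabla u|^2\,d\mu\,,\quad r:=\frac{K_0}{a_0}\,.
\]
In this section $\E$ is the integral with respect to $\rho\,d\mu$. Gradients are regarded as vectors of $\R^{d+1}$, and matrices carry the Hilbert--Schmidt norm. Our vector field is
\[
Z:=(1-V)\,x+\frac2d\,V\,\nabla\varphi\,.
\]
We have $\rho\,(Z-x)=\frac1d\,\nabla u^2-x\,u^2$, and $\int\nabla F\,d\mu=d\int x\,F\,d\mu$ for any smooth $F$. Hence, for any smooth $h$,
\be{IPP}
\E\big[(Z-x)\,h\big]=-\frac1d\,\E[V\,\nabla h]\,.
\ee
In particular $\E Z=0$, by \eqref{CM}.

\begin{prop}\label{Field}
We have $\E|Z|^2=r\,\big(1+O(\ell/d)\big)$, and $\E\big[V^k\,\|\nabla Z\|^2\big]\lesssim\ell\,r$ for $k=1$, $2$.
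\end{prop}

\begin{proof}
Optimality means that $K_0=a\,(1-\|u\|_2^2)=a\,\E[1-V]$. With $\delta:=p\,\tau/d\le3$, we have $d-\delta=p\,(d-2)/2$ and
\be{rbar}
\bar r:=\frac{1-\|u\|_2^2}s=\frac{a_0}{a\,s}\,r=\frac{d-\delta}\Lambda\,r\,,\qquad d\,(r-\bar r)\le(\Lambda-d+\delta)\,r\,.
\ee
From $a_0/a=s\,(d-\delta)/\Lambda$ and \eqref{size} we also get
\be{aa}
0\le1-\frac{a_0}a\lesssim\frac{\tau+\ell}d\,,\qquad\Big|\frac1a-\frac4{d^2}\Big|\lesssim\frac{1+\tau}{d^3}\,.
\ee

\smallskip\noindent\emph{First estimate: the energy.} Apply Lemma~\ref{Basic} to $u$. As $(1-\theta)^s=1-s\,\bar r$, we have $\theta\ge1-e^{-\bar r}$, so that
\[
\tau\,\min\{\bar r,\bar r^2\}\lesssim\tau\,\omega(\theta)\le d\,(r-\bar r)\lesssim\ell\,\bar r\,.
\]
If $\tau\ge d/2$, this forces $\bar r\le1$. Otherwise $\bar r\le1/s\le2$. In both cases
\be{energy}
(\tau+\ell)\,r\lesssim\ell\,.
\ee

\smallskip\noindent\emph{Second estimate: the multiplier.} For $j=1$, $2$, $3$, we have $\rho\,V^j=\rho^{1-j\sigma}$. The function $1+(1-j\sigma)(\rho-1)-\rho^{1-j\sigma}$ is nonnegative, so its first moment is bounded by its integral. Together with $1-V^j\le j\,(1-V)$, this gives
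\be{moment}
\big|\E[x\,V^j]\big|\le1-\E V^j\le j\,K_0/a\,.
\ee
Assume that $b\ne0$, and let $z=b\cdot x/|b|$ and $M=\E z^2$. Testing \eqref{EL} with $z\,u$ and with $\nabla z\cdot\nabla u-\frac{d-2}2\,z\,u$ yields
\begin{align}
|b|\,M&=\int z\,|\nabla u|^2\,d\mu+\Big(a+\frac d2\Big)\,\E[z\,V]\,,\label{b1}\\
|b|&=(1+\delta)\,|b|\,M-p\,(a-a_0)\,\E[z\,V]\,.\label{b2}
\end{align}
The second identity is of Kazdan--Warner type. These two tests and the next one are also used, for $p=2^*$, in \cite[Section~2]{WYY}.

By \eqref{moment} and \eqref{b1}, $|b|\,M\le3\,K_0$. If $\tau\ge d/2$, then $|b|\,M\lesssim\ell\,d$ by \eqref{energy}. If $\tau\le d/2$, we test \eqref{EL} with $\chi^2u$, where $\chi=1-z$. Using \eqref{GNS} with the constant $d$, and $\E[z\,\chi^2]\le-M$, we get
\[
\frac d\varepsilon\,\E\chi^2\le\|\nabla(\chi u)\|_2^2+a\,\|\chi u\|_2^2=\E\big[(a+|b|\,z)\,\chi^2\big]+\|u\,\nabla z\|_2^2\le a\,\E\chi^2-|b|\,M+1\,.
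\]
Since $\E\chi^2\le2$ and $\varepsilon\ge2/d$, we again have $|b|\,M\lesssim\ell\,d$. Now \eqref{b2}, \eqref{aa} and \eqref{energy} show that
\be{b}
|b|\lesssim\min\{K_0,\ell\,d\}\,.
\ee

\smallskip\noindent\emph{Third estimate: weighted norms of the gradient.} Testing \eqref{EL} with $u\,V^j$ gives
\[
(1-j\,\varepsilon)\,K_j=a\,\E\big[V^j\,(1-V)\big]+b\cdot\E[x\,V^j]\,.
\]
We have $V^j\,(1-V)\le1-V$. With $P:=\E(1-V)^2$, \eqref{moment} and \eqref{b} therefore imply
\be{Kj}
K_j\lesssim K_0\quad(j\le3)\,,\qquad K_1=K_0-a\,P+O(\ell\,K_0/d)\,.
\ee

\smallskip\noindent\emph{Fourth estimate: the Hessian.} This is a computation in the style of \cite{BE,BVV}. Fix $j\in\{1,2,3\}$, let $\kappa=2-j\,\varepsilon$ and write $\langle F\rangle=\int F\,u^\kappa\,d\mu$. With $G=|\nabla\varphi|^2$, define
\[
\mathsf H:=\nabla^2\varphi+\frac\kappa d\,G\,\mathrm{Id}\,,\quad H_j:=\langle\|\mathsf H\|^2\rangle\,,\quad J_j:=\langle G^2\rangle\,,\quad N:=\langle\nabla G\cdot\nabla\varphi\rangle\,.
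\]
Integrations by parts give $\langle\Delta G\rangle=-\kappa\,N$ and $\langle G\,\Delta\varphi\rangle=-N-\kappa\,J_j$. Since $N=2\,\langle\mathsf H(\nabla\varphi,\nabla\varphi)\rangle-2\kappa\,J_j/d$, we have
\be{N}
|N|\le2\sqrt{H_j\,J_j}+4\,J_j/d\,.
\ee
Equation \eqref{EL} can be written as
\be{ELphi}
\Delta\varphi+G=a-(a+b\cdot x)/V\,.
\ee
Inserting its gradient in Bochner's formula, we find
\[
\tfrac12\,\Delta G=\|\nabla^2\varphi\|^2-\nabla G\cdot\nabla\varphi+\varepsilon\,(\Delta\varphi+G)\,G-(\Lambda-d+1)\,G-V^{-1}\,b\cdot\nabla\varphi\,.
\]
We integrate, and use $H_j=\langle\|\nabla^2\varphi\|^2\rangle-2\kappa\,N/d-\kappa^2J_j/d$:
\[
H_j+\Big(\frac{\kappa^2}d-\varepsilon\,(\kappa-1)\Big)J_j=\Big(\frac{j+2}2\,\varepsilon-\frac{2\kappa}d\Big)N+(\Lambda-d+1)\,K_j+\frac{d\;b\cdot\E[x\,V^j]}{p-j\,\varepsilon}\,.
\]
The coefficient of $J_j$ is $(4\tau+O(1))/d^2$ and that of $N$ is $O(1/d)$. The last two terms are $O(\ell\,K_0)$ by \eqref{moment}, \eqref{b} and \eqref{Kj}. By \eqref{N}, there is an absolute constant $C_1\ge1$ such that
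\[
\tfrac12\,H_j+(4\,\tau-C_1)\,d^{-2}\,J_j\le C_1\,\ell\,K_0\,.
\]
If $\tau\le C_1$, then $a\lesssim d^2$. Multiplying \eqref{ELphi} by $G$ and integrating gives $(\kappa-1)\,J_j\le|N|+2\,a\,K_{j-1}$, hence $J_j\lesssim H_j+d^2K_0$, and the negative term above can be absorbed. For all values of $\tau$ we obtain
\be{Hess}
H_j+(1+\tau)\,d^{-2}\,J_j\lesssim\ell\,K_0\,.
\ee

\smallskip\noindent\emph{Conclusion of the proof.} For a tangent vector $e$,
\[
\partial_eZ=\Big(\varepsilon-\frac2d\Big)\,V\,\partial_e\varphi\;x-\frac{2\,\varepsilon}d\,V\,\partial_e\varphi\,\nabla\varphi+\frac2d\,V\,\mathsf H\,e+R\,e\,,
\]
where, by \eqref{ELphi},
\[
R:=1-V-\frac{2\kappa}{d^2}\,V\,G=\Big(\frac{\kappa-1}a-\frac{2\kappa}{d^2}\Big)\,V\,G-\frac{V\,\mathrm{tr}\,\mathsf H+b\cdot x}a\,.
\]
The coefficient of $V\,G$ on the right is $O\big((1+\tau)/d^3\big)$ by \eqref{aa}. As $\tau\le d$ and $(\mathrm{tr}\,\mathsf H)^2\le d\,\|\mathsf H\|^2$,
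\[
\|\nabla Z\|^2\lesssim\frac{V^2}{d^2}\Big(G+\|\mathsf H\|^2+\frac{1+\tau}{d^2}\,G^2\Big)+\frac{|b|^2}{d^3}\,.
\]
We choose $j=k+1$ and integrate against $\rho\,V^k$. By \eqref{b}, \eqref{Kj}, \eqref{Hess} and $\E V^k\le1$, the result is $O(\ell\,K_0/d^2)=O(\ell\,r)$.

Finally, by \eqref{Kj},
\[
\E|Z|^2=P+\frac4{d^2}\,K_1=r-\Big(\frac4{d^2}-\frac1a\Big)\,a\,P+O(\ell\,r/d)\,.
\]
Moreover $K_0-K_1=\E[(1-V)\,V\,G]\le\sqrt{P\,J_1}$. Hence \eqref{Kj} and \eqref{Hess} give $a\,P\lesssim J_1/a+\ell\,K_0/d\lesssim\ell\,K_0/(1+\tau)$, and we conclude with \eqref{aa}.
\end{proof}

\section{Localization}\label{S6}

Conditioning a measure on a Gaussian observation is the idea of stochastic localization \cite{El}. The relation between mixtures and the Gaussian logarithmic Sobolev deficit is studied in \cite{ELS}. Here we observe $Z(x)$ instead of the point $x$.

Let $S$ be a bounded random vector in $\R^n$ with $\E S=0$ and $m:=\E|S|^2$. Let $\Xi$ be an independent standard Gaussian vector and $Y=\sqrt L\,S+\Xi$. Write
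\[
k_y:=(2\pi)^{-n/2}\,e^{-|y-\sqrt L\,S|^2/2}\,,\quad W(y):=\E k_y\,,\quad\widehat S:=\E[S\,|\,Y]\,.
\]
The mutual information $\mathsf I(L):=\E\log\big(k_Y/W(Y)\big)$ and the error $\mathsf e(L):=\E|S-\widehat S|^2$ satisfy $\mathsf I'=\mathsf e/2$, by \cite{GSV}. The function $\mathsf e$ is nonincreasing, since decreasing $L$ amounts to adding independent noise.

\begin{lemma}\label{Info}
Let $L\ge1920$ and $0\le\alpha\le2\log2$. Let $\zeta$ be a bounded $\R^n$-valued function of $Y$, and $D^2:=\E|\zeta-\widehat S|^2$. Then, with an absolute constant $C$,
\[
\mathsf I(L)+\alpha\,\big(\E|\zeta|^2-m\big)\ge\log2\;\E\big[2\,|\zeta|^2-|\zeta|^4\big]-C\,\big(e^{-L/1920}\,m+D\sqrt m+L\,D^2\big)\,.
\]
\end{lemma}

\begin{proof}
Let $(S',\zeta')$ be an independent copy of $(S,\zeta)$, and $\phi(z)=1-e^{-z}$. We start with a known bound, see \cite{HO}. With $h(y)=\E\sqrt{k_y}$, Jensen's inequality gives
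\[
\E\log\frac{W(Y)}{h(Y)\sqrt{k_Y}}\le0\,,\qquad\E\log\frac{h(Y)^2}{W(Y)}\le\log\int h^2\,dy=\log\E e^{-L|S-S'|^2/8}\,.
\]
Adding twice the first inequality to the second, we get $\mathsf I(L)\ge-\log\E e^{-L|S-S'|^2/8}$ for every $L>0$. We use this bound at $L/10$. With $\mathsf e=\mathsf e(L)$, it follows that
\be{I1}
\mathsf I(L)\ge\frac{9L}{20}\,\mathsf e-\log\Big(1-\E\phi\big(L\,|S-S'|^2/80\big)\Big)\,.
\ee
Let $Q=|\zeta-\zeta'|^2\le3\,(|S-S'|^2+|S-\zeta|^2+|S'-\zeta'|^2)$. Since $\phi$ is increasing and $1$-Lipschitz on $\R_+$, and $\E|S-\zeta|^2=\mathsf e+D^2$,
\be{I2}
\E\phi\big(L\,|S-S'|^2/80\big)\ge\E\phi(L\,Q/240)-\frac L{40}\,(\mathsf e+D^2)\,.
\ee

Let $m_i=\E|\zeta-\E\zeta|^i$. Assume that $m_2>0$, and set $q=m_2^2/m_4\le1$ and $w=m_4/m_2$. We have $\E Q=2\,m_2$ and $2\,m_4\le\E Q^2\le2\,m_4+6\,m_2^2$. The function $\phi(z)/z$ is convex, so Jensen's inequality for the probability weighted by $Q/\E Q$ gives
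\[
\E\phi(L\,Q/240)\ge\frac{(\E Q)^2}{\E Q^2}\,\phi\Big(\frac L{240}\,\frac{\E Q^2}{\E Q}\Big)\ge\gamma:=\frac{2\,q}{1+3\,q}\,\phi(L\,w/240)\,.
\]
Notice that $\gamma\le1/2$ and that $-\log(1-z)$ has slope at most $2$ for $z\le1/2$. We claim that
\be{I3}
-\log(1-\gamma)\ge\log2\;(2\,m_2-m_4)_+-32\,m_2\,e^{-L/1920}\,.
\ee
If $w\le1/8$, then $\phi(L\,w/240)\ge4\,w$ by concavity, and $\gamma\ge2\,q\,w=2\,m_2$. If $w\ge1/8$, the left-hand side is at least $\log\frac{1+3q}{1+q}-4\,q\,e^{-L/1920}$. By concavity, $\log\frac{1+3q}{1+q}\ge q\log2$. Since $2\,m_2-m_4=q\,(2w-w^2)\le q\le8\,m_2$, the claim is proved. If $m_2=0$, it holds with $\gamma=0$. Combining \eqref{I1}--\eqref{I3}, we obtain
\be{I4}
\mathsf I(L)\ge\log2\;(2\,m_2-m_4)_++\frac{2L}5\,\mathsf e-\frac L{20}\,D^2-32\,m_2\,e^{-L/1920}\,.
\ee

It remains to pass to the moments $n_i=\E|\zeta|^i$. We have $|\E\zeta|\le\min\{D,\sqrt{n_2}\}$. If $n_4\le2\,n_2$, then $n_2\le2$ and $n_3\le\sqrt{n_2\,n_4}\le2\sqrt{n_2}$. Expanding $m_2$ and $m_4$ then shows that
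\[
(2\,m_2-m_4)_+\ge2\,n_2-n_4-C\,D\sqrt{n_2}\,,
\]
which is also true if $n_4>2\,n_2$. Finally, $\sqrt{m_2}\le\sqrt{n_2}\le\sqrt m+D$ and $n_2\ge m-\mathsf e-2\,D\sqrt m$. The lemma follows from \eqref{I4}, because $\alpha\le2L/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We keep the notation of Section~\ref{S5}. Let $X$ be a random point with law $\rho\,d\mu$, and take $S=Z(X)/\sqrt{\theta_\star}$ and $L=1920\log d$. We regard $S$ and $k_y$ as functions on the sphere. By Proposition~\ref{Field},
\be{Sbound}
r=\theta_\star\,m\,\big(1+O(\ell/d)\big)\,,\qquad\E\big[V^k\,\|\nabla S\|^2\big]\lesssim\ell\,m\quad(k=1,2)\,.
\ee

\smallskip\noindent$\bullet$ \emph{The pieces.} Let $f_y=u\,\sqrt{k_y}$. Since $\int k_y\,dy=1$, we have the usual IMS localization formula
\be{IMS}
\int\|f_y\|_2^2\,dy=\|u\|_2^2\,,\qquad\int\|\nabla f_y\|_2^2\,dy=K_0+\frac L4\,\E\big[V\,\|\nabla S\|^2\big]\,.
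\ee
The density of $X$ given $Y=y$ is $\rho_y=\rho\,k_y/W(y)$. Let $\tilde\rho_y=f_y^p/\|f_y\|_p^p$, and let $\beta_y$ and $\tilde\beta_y$ be the centers of mass of $\rho_y$ and $\tilde\rho_y$. If $\mathrm{Ent}(\cdot\,|\,\cdot)$ denotes relative entropy, a direct computation gives
\[
\log\frac{\|f_y\|_p^2}{W(y)}=\sigma\,\mathrm{Ent}(\rho_y|\rho)+\frac2p\,\mathrm{Ent}(\rho_y|\tilde\rho_y)\,.
\]
By Pinsker's inequality,
\[
\|f_y\|_p^2\ge W(y)\,\Big(1+\sigma\,\mathrm{Ent}(\rho_y|\rho)+\tfrac13\,|\beta_y-\tilde\beta_y|^2\Big)\,.
\]
We apply Lemma~\ref{Basic} to $f_y$, integrate in $y$ and multiply by $d$. Recall that $\sigma/s=2/d$ and $\E\,\mathrm{Ent}(\rho_Y|\rho)=\mathsf I(L)$. With
\[
\Gamma:=\E|\beta_Y-\tilde\beta_Y|^2\,,\qquad\zeta:=\sqrt{(1-2/d)/\theta_\star}\;\tilde\beta_Y\,,
\]
we deduce from \eqref{IMS} that
\[
d\,(r-\bar r)+\frac L{d-2}\,\E\big[V\,\|\nabla S\|^2\big]\ge2\,\mathsf I(L)+\tau\,\E\omega(\theta_\star|\zeta|^2)+\frac d3\,\Gamma\,.
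\]
Set $\eta:=L\,\ell/d$, which tends to $0$ as $d\to\infty$. By \eqref{size}, \eqref{rbar}, \eqref{Sbound} and $\delta\lesssim\ell^2/d$,
\be{Master}
(\Lambda-d)\,\theta_\star\,m+C\,\eta\,m\ge2\,\mathsf I(L)+\tau\,\E\omega(\theta_\star|\zeta|^2)+\frac d3\,\Gamma\,.
\ee

\smallskip\noindent$\bullet$ \emph{The centers of mass.} Taking $h=k_y$ in \eqref{IPP} gives
\[
\sqrt{\theta_\star}\;\widehat S-\beta_Y=-\frac1d\,\E\big[V\,\nabla\log k_Y\,\big|\,Y\big]\,,\quad\mbox{with}\quad\nabla\log k_Y(X)=\sqrt L\,\sum_i\Xi_i\,\nabla S_i\,.
\]
The mean square of this vector is at most $L\,d^{-2}\,\E[V^2\,\|\nabla S\|^2]\lesssim L\,\ell\,m/d^2$. Since $1/\theta_\star\lesssim\ell$ and $\E|\widehat S|^2\le m$, it follows that
\be{D}
D^2=\E|\zeta-\widehat S|^2\lesssim\ell\,\Gamma+L\,\ell^2\,m/d^2\,.
\ee

\smallskip\noindent$\bullet$ \emph{Conclusion.} The function $g(\theta)=\tau\,\omega(\theta)-\ell\,\theta$ satisfies $g(0)=0$, $g'(\theta_\star)=0$ and $g'''>0$. By \eqref{ell}, $g(\theta_\star)=-2\log2$. Hermite interpolation at the nodes $0$, $\theta_\star$, $\theta_\star$ therefore shows that
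\[
g(\theta_\star T)\ge-2\log2\,(2\,T-T^2)\quad\mbox{for}\quad0\le T<1/\theta_\star\,.
\]
We insert this in \eqref{Master} with $T=|\zeta|^2$, and apply Lemma~\ref{Info} with $\alpha=\ell\,\theta_\star/2$, which is allowed by \eqref{size}. Using $D\sqrt m\le\eta\,m+D^2/\eta$, we obtain
\[
(\Lambda-d-\ell)\,\theta_\star\,m\ge\frac d3\,\Gamma-C\,\eta\,m-C\,(L+1/\eta)\,D^2\,.
\]
By \eqref{D}, $(L+1/\eta)\,D^2\lesssim(\eta+1/L)\,d\,\Gamma+\eta\,m$. For large $d$, the term in $\Gamma$ is absorbed by $d\,\Gamma/3$. Since $m>0$, we conclude that
\[
\Lambda-d-\ell\ge-C\,\eta/\theta_\star\ge-C'\,\ell^2\,\log d\,/\,d\,.
\]
Together with Proposition~\ref{Upper}, this proves the theorem for $p>2$.

For $p=2$, the lower bound follows from Proposition~\ref{Mono} by letting $p\to2$. The test function of Proposition~\ref{Upper} converges smoothly to a nonconstant even function as $p\to2$, which gives the upper bound.
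\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We have $\tau\asymp d^2\,(2^*-p)$. The first assertion follows from Theorem~\ref{T2} and \eqref{size} for large $d$, and from Theorem~\ref{T1} and \eqref{gap} for bounded $d$. If $p=2$, then $\tau=d$ and \eqref{ell} gives $\ell=2\sqrt{d\log2}+O(1)$.
\end{proof}

\section*{Concluding remarks and open problems}

The exponent $2^\#$ limits the heat flow method of \cite{DEL}, but it plays no role in the size of the improvement. In large dimensions it corresponds to $\tau\approx1/4$, where nothing happens in \eqref{ell}. As $\tau\to0$ we have $\ell\to2\log2$, in agreement with \eqref{WYY}.

We expect that, for all $d\ge2$ and $p\in(2,2^*)$, optimal functions are even and depend on a single coordinate. The constant $\Lambda(p,d)$ would then be given by a one-dimensional problem. We have not proved this. Since the test function of Section~\ref{S4} has these symmetries, our results show that the one-dimensional problem gives the correct constant up to $O(\ell^2\log d/d)$. No attempt was made to optimize $C$ in Theorem~\ref{T2}, and we do not know whether the factor $\log d$ can be removed.

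\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Be} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BVV} M.-F.~Bidaut-V\'eron and L.~V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BDS} G.~Brigati, J.~Dolbeault and N.~Simonov, \emph{Logarithmic Sobolev and interpolation inequalities on the sphere: constructive stability results}, arXiv:2211.13180.

\bibitem{DEL} J.~Dolbeault, M.J.~Esteban and M.~Loss, \emph{Interpolation inequalities on the sphere: linear vs. nonlinear flows}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 351--379; arXiv:1509.09099.

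\bibitem{Du} P.L.~Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{ELS} R.~Eldan, J.~Lehec and Y.~Shenfeld, \emph{Stability of the logarithmic Sobolev inequality via the F\"ollmer process}, arXiv:1903.04522.

\bibitem{GM} C.~Gui and A.~Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018), 1169--1204.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory 51 (2005), 1261--1282.

\bibitem{HO} D.~Haussler and M.~Opper, \emph{Mutual information, metric entropy and cumulative relative entropy risk}, Ann. Statist. 25 (1997), 2451--2492.

\bibitem{LLWW} Q.~Lei, C.~Li, B.~Wu and J.~Wu, \emph{Monotonicity of Beckner inequalities}, arXiv:2609.21568.

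\bibitem{MW} C.E.~Mueller and F.B.~Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal. 48 (1982), 252--283.

\bibitem{Ro} O.S.~Rothaus, \emph{Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities}, J. Funct. Anal. 42 (1981), 102--109.

\bibitem{WYY0} J.~Wei, Z.~Yan and Z.~Ye, \emph{On Dolbeault's conjecture}, arXiv:2610.14359.

\bibitem{WYY} J.~Wei, Z.~Yan and Z.~Ye, \emph{Sharp Aubin inequalities on $\mathbb S^n$}, arXiv:2610.23069, version of 24 November 2026.

\end{thebibliography}

\end{document}
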